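\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}

\title{Recovering the Spectral Target Signature of a Thin Surface from Noisy Far Field Data at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

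\begin{abstract}
\noindent
Cakoni, Lee, Monk and Zhang attached a set of Steklov type eigenvalues to a screen in $\R^m$, $m=2,3$, that carries second order jump conditions, and proposed to locate them by linear sampling. We give a method that computes these eigenvalues, real or complex and with their algebraic multiplicities, from noisy limited aperture far field data at one arbitrary frequency. The coefficients are only bounded, and the invertibility hypothesis of the earlier work is not needed. If the auxiliary domain is smooth, the error at noise level $\delta$ is $O(\log\log(1/\delta)/\log(1/\delta))$. For a segment and for a disc we prove that no method has a better worst case rate. We also show that the original sampling criterion needs a different right-hand side, and we prove a corrected version.
\end{abstract}

\section{Introduction}

A target signature is a discrete set of numbers, obtained from scattering data, whose variation reveals a change in the material of a scatterer. To use a signature for monitoring, one must know how far measurement noise can move it. We answer this question for the signature of a thin layer introduced by Cakoni, Lee, Monk and Zhang \cite{CLMZ}.

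The layer is represented by a known open surface $\Gamma\subset\R^m$, $m=2,3$, with unit normal $\nu$. Write $[u]=u^+-u^-$ and $\av u=(u^++u^-)/2$ on $\Gamma$. The total field $u=e^{ikx\cdot d}+u^s$, with $u^s$ radiating, satisfies
\begin{equation}\label{scat}
\left\{\begin{aligned}
&\Delta u+k^2u=0&&\text{in }\R^m\setminus\overline\Gamma,\\
&[u]=\alpha\av{\partial_\nu u},\qquad
[\partial_\nu u]=(-\nabla_\Gamma\cdot\mu\nabla_\Gamma+k^2\beta)\av u&&\text{on }\Gamma,\\
&u=0&&\text{on }\partial\Gamma.
\end{aligned}\right.
\end{equation}
One chooses an auxiliary domain $D$ with $\Gamma\subset\partial D$ and puts $\Sigma=\partial D\setminus\overline\Gamma$. The signature consists of those $\lambda\in\mathbb C$ for which there is $h\neq0$ with
\begin{equation}\label{eig}
\left\{\begin{aligned}
&\Delta h+k^2h=0&&\text{in }D,\\
&\partial_\nu h=-\tfrac14\big(-\nabla_\Gamma\cdot\mu\nabla_\Gamma+k^2\beta+4/\alpha\big)h&&\text{on }\Gamma,\\
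&\partial_\nu h+\lambda h=0\ \text{ on }\Sigma,\qquad h=0&&\text{on }\partial\Gamma.
\end{aligned}\right.
\end{equation}
The main theorem of \cite{CLMZ} (Theorem 5.5 there) is a linear sampling criterion. It states that a modified far field equation has approximate solutions with bounded Herglotz functions when $\lambda$ is not an eigenvalue. Under an invertibility hypothesis on the unknown coefficients (Assumption 1 there), it states that this fails for most source points when $\lambda$ is an eigenvalue. The theorem concerns exact data, does not select the approximate solutions, and gives neither multiplicities nor an error bound.

Signatures of this kind originate in \cite{CCMM}. The generalized linear sampling method gives a criterion in terms of the data in \cite{ACH} and, for screens with a continuous field and under further assumptions, in \cite{CMZ}. Electromagnetic screens are treated in \cite{CM}. Other approaches to related eigenvalues are inside-outside duality \cite{AChH} and the reciprocity gap method \cite{LLS}. Logarithmic stability is known for related coefficient problems, see for example \cite{Sin,WL}. We know of no earlier convergence rate or lower bound for the recovery of a signature of a screen.

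Our main result, Theorem \ref{main}, replaces sampling in $\lambda$ by a single eigenvalue problem built from the noisy data. Its eigenvalues converge to the signature with the correct algebraic multiplicities. This holds for every $k>0$, all open apertures, all bounded coefficients and every Lipschitz $D$. If $D$ is smooth, the error at noise level $\delta$ is at most a constant times
\begin{equation}\label{omega}
\omega(\delta):=\frac{\log\log(1/\delta)}{\log(1/\delta)}.
\end{equation}
Theorem \ref{lower} gives a matching lower bound for flat screens in both dimensions, including the factor $\log\log(1/\delta)$. We also revisit the sampling criterion. Because of the edge condition in \eqref{scat}, the bounded approximate solutions asserted in \cite[Theorem 5.5(i)]{CLMZ} do not exist for any $\lambda$. Theorem \ref{lsm} proves this, and shows that a change of right-hand side restores the intended dichotomy without Assumption 1.

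Several ingredients come from earlier work. The passage from far field data to a boundary operator is in the spirit of Nachman \cite{Nach}. Continuation from the far field to the near field is due to Isakov \cite{Isa} and Bushuyev \cite{Bush}. To continue up to the boundary we use a frequency function of Almgren type \cite{GL} on parallel surfaces; this avoids the small loss in the exponent that occurs in \cite{Phung,Bour}. The edge regularity is obtained by Savar\'e's method \cite{Sav}, and the spectral perturbation argument follows Osborn \cite{Osb}. The use of angular oscillations to make data nearly equal goes back to Mandache \cite{Man}, and the rotation argument in our three-dimensional example also appears in \cite{WL}. The lower bound needs one more step, since the eigenvalues must be kept apart while the data merge. We achieve this by letting $1/\alpha$ and $\mu$ oscillate together.

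Section 2 sets up the problem and proves uniqueness for bounded coefficients. Section 3 relates the eigenvalues to the data and treats the sampling criterion. Section 4 contains the perturbation and regularity estimates. The reconstruction is analyzed in Section 5, and its optimality is proved in Section 6.

\section{Formulation of the Problem}

Let $\overline\Gamma$ be a smooth embedded compact arc ($m=2$) or disc ($m=3$). Let $D$ be a bounded Lipschitz domain with connected exterior and outward normal $\nu$, such that $\Gamma$ and $\Sigma\neq\emptyset$ form a Lipschitz dissection of $\partial D$ \cite{McL}. We call $D$ smooth if $\partial D$ is $C^\infty$. Such a $D$ can always be chosen.

Put $q=1/\alpha$. For $M\ge1$ let $\cA(M)$ be the set of triples $a=(q,\beta,\mu)$ of measurable functions on $\Gamma$, with $q$ real and $\mu$ a real symmetric tangential tensor, such that
\[
|q|\le M,\qquad|\beta|\le M,\qquad\Im\beta\le0,\qquad M^{-1}\le\mu\le M.
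\]
Every screen considered in \cite{CLMZ} lies in some $\cA(M)$. We also allow $q$ to vanish. Fix nonempty open sets $\Sp_1,\Sp_2\subset\Sp^{m-1}$. The data is the far field operator
\[
F_a:L^2(\Sp_1)\to L^2(\Sp_2),\qquad F_ag(\hat x)=\int_{\Sp_1}u_\infty(\hat x,d)g(d)\,dS(d).
\]
Positive constants $C,c$ may depend on $k,D,\Gamma,M$, the apertures and, later, a disc $\cO\subset\mathbb C$, but not on $a$ or $\delta$. Boundary integrals denote bilinear duality pairings where necessary.

Write $H^s=H^s(\partial D)$. Let $\tilde H^{1/2}(\Gamma)$ and $Y:=\tilde H^{1/2}(\Sigma)$ consist of the elements of $H^{1/2}$ supported in $\overline\Gamma$ and $\overline\Sigma$, respectively. Functions in $H^1_0(\Gamma)$ are extended by zero. Set
\[
X=\tilde H^{1/2}(\Gamma)\oplus Y,\qquad X'=H^{-1/2}(\Gamma)\times H^{-1/2}(\Sigma).
\]
The space $X$ is dense in $H^{1/2}$, and $H^{-1/2}$ is densely embedded in $X'$. Multiplication by $\sigma:=1_\Sigma-1_\Gamma$ is bounded on $X$ and on $X'$.

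For $p\in H^{1/2}$, let $u_p$ be the radiating solution outside $D$ with trace $p$, and put $\Lambda p=\partial_\nu u_p$. Let $Ep$ solve $(1-\Delta)Ep=0$ in $D$ with trace $p$. Let $\Lambda_-$ and $\Lambda_+$ be the positive interior and exterior Dirichlet-to-Neumann maps of $1-\Delta$. All three maps are symmetric, and $\Lambda+\Lambda_+:H^{1/2}\to H^{-1/2}$ is compact.

We describe a field by its restriction $h$ to $D$ and its exterior trace $p$. Let $W$ be the space of pairs $w=(h,p)\in H^1(D)\times H^{1/2}$ such that
\[
h=p\ \text{ on }\Sigma,\qquad\av w:=\tfrac12(h+p)|_\Gamma\in H^1_0(\Gamma).
\]
Its norm is that of $(h,p,\av w)$ in $H^1(D)\times H^{1/2}\times H^1(\Gamma)$, which corresponds to the norm used for \eqref{scat} in \cite{CLMZ}. The jump $[w]=p-h|_{\partial D}$ lies in $\tilde H^{1/2}(\Gamma)$. Hence
\begin{equation}\label{pinX}
1_\Gamma p=\av w+\tfrac12[w]\in\tilde H^{1/2}(\Gamma),\qquad h|_{\partial D}=\sigma p+2\av w.
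\end{equation}
Thus $w\mapsto p$ is bounded from $W$ to $X$. It has the right inverse $Lp=(E\sigma p,p)$, for which $\av{Lp}=0$. We identify $V_0(D)=\{h\in H^1(D):h|_\Gamma\in H_0^1(\Gamma)\}$ with $\{w\in W:p\in Y\}$ by setting $p=1_\Sigma h$. Define
\[
A_a(w,w')=\int_D(\nabla h\cdot\nabla h'-k^2hh')+\int_\Gamma\Big(q[w][w']+\mu\nabla_\Gamma\av w\cdot\nabla_\Gamma\av{w'}+k^2\beta\av w\av{w'}\Big).
\]

Let $u_D(\cdot,d)$ be the total field, and $F_D$ the far field operator, of the sound-soft obstacle $D$. Outside $D$ the solution of \eqref{scat} equals $u_D+u_p$. By Green's formula, the weak form of \eqref{scat} is
\begin{equation}\label{weak}
w\in W,\qquad A_a(w,w')-\int_{\partial D}(\Lambda p)p'=\int_{\partial D}\phi\,p'\quad\forall w'\in W,
\end{equation}
with $\phi=\partial_\nu u_D(\cdot,d)$. The weak form of \eqref{eig} is the case $f=0$ of
\begin{equation}\label{int}
w\in V_0(D),\qquad A_a(w,w')+\lambda\int_\Sigma pp'=\int_\Sigma fp'\quad\forall w'\in V_0(D).
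\end{equation}

\begin{lemma}\label{wp}
For $a\in\cA(M)$, the form in \eqref{weak} and the form in \eqref{int} with $\lambda=-i$ define isomorphisms $W\to W'$ and $V_0(D)\to V_0(D)'$. Their inverses are bounded by $C$.
\end{lemma}

\begin{proof}
Both forms satisfy G\aa rding's inequality, with a compact remainder that can be chosen independently of $a$. It therefore suffices to exclude sequences $a_n\in\cA(M)$, $\|w_n\|=1$, whose residuals tend to zero. We may assume $w_n\rightharpoonup w=(h,p)$.

Test with $\overline{w_n}$ and take imaginary parts. In the first case, $\Im\int(\Lambda p_n)\overline{p_n}=k\|(u_{p_n})_\infty\|^2_{L^2(\Sp^{m-1})}$ tends to zero, so $p=0$ by Rellich's lemma. In the second case $\|p_n\|_{L^2(\Sigma)}\to0$, so again $p=0$. Test functions vanishing near $\overline\Gamma$ do not involve $a_n$. They show that $h$ solves the Helmholtz equation with zero Cauchy data on $\Sigma$. Hence $w=0$, and G\aa rding's inequality gives $\|w_n\|\to0$, a contradiction.
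\end{proof}

Define $S_a:X'\to X$ by $S_a\phi=p$, where $w$ solves \eqref{weak}. This operator is symmetric. The operator
\[
J=\sigma\Lambda_-\sigma+\Lambda_+:X\to X'
\]
is real, symmetric and coercive. From now on $X'$ carries the inner product $(\phi,\phi')=\int\phi\,J^{-1}\overline{\phi'}$, and we put $T_a=JS_a$.

Green's representation \cite{CK} gives
\begin{equation}\label{far}
(u_p)_\infty(\hat x)=\gamma_m\int_{\partial D}p\,\partial_\nu u_D(\cdot,-\hat x),\qquad\gamma_2=\frac{e^{i\pi/4}}{\sqrt{8\pi k}},\quad\gamma_3=\frac1{4\pi}.
\end{equation}
Define compact operators $\cH_j:L^2(\Sp_j)\to X'$ by
\[
\cH_1g=\int_{\Sp_1}g(d)\,\partial_\nu u_D(\cdot,d)\,dS(d),\qquad
\cH_2g=\int_{\Sp_2}g(\hat x)\,\overline{\gamma_m\partial_\nu u_D(\cdot,-\hat x)}\,dS(\hat x).
\]
By \eqref{far}, for $p\in X$,
\begin{equation}\label{adj}
\cH_2^*Jp=(u_p)_\infty|_{\Sp_2},\qquad|(\cH_1^*Jp)(d)|=|\gamma_m|^{-1}|(u_{\bar p})_\infty(-d)|.
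\end{equation}
Consequently
\begin{equation}\label{fact}
F_a-F_D=\cH_2^*T_a\cH_1 .
\end{equation}
By \eqref{far}, analyticity of far fields and Rellich's lemma, each $\cH_j$ has dense range in $H^{-1/2}$, hence in $X'$. The operators $J$, $\cH_j$ and $F_D$ do not depend on $a$.

\subsection{Uniqueness for bounded coefficients}

The next result removes the hypotheses $\beta\in C(\Gamma)$ and $\mu\in C^1(\Gamma)$ from \cite[Theorem 2.2]{CLMZ}.

\begin{theorem}\label{uniq}
If $a,\tilde a\in\cA(M)$ and $F_a=F_{\tilde a}$, then $a=\tilde a$ almost everywhere.
\end{theorem}

\begin{proof}
By \eqref{fact}, $S_a=S_{\tilde a}$. For each $\phi$, the two solutions of \eqref{weak} then have the same Cauchy data on $\Sigma$, so they equal a common $w$. Thus $B:=A_a-A_{\tilde a}$ satisfies $B(w,\cdot)=0$.

Fix $w'\in W$, and let $w''$ solve \eqref{weak} for $a$ with right-hand side $B(w',\cdot)$. By symmetry $\int\phi\,p''=B(w',w)=0$ for all $\phi$, so $p''=0$. Since $B$ only involves values on $\Gamma$, the function $h''$ solves the Helmholtz equation with zero Cauchy data on $\Sigma$. So $w''=0$, and therefore $B=0$.

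The traces $[w]$ and $\av w$ can be prescribed independently, which gives $q=\tilde q$. Now take $\av w=\overline{\av{w'}}=\zeta e^{in\xi\cdot x}$ with real $\zeta\in C_c^\infty(\Gamma)$ and $\xi\in\R^m$. Dividing by $n^2$ and letting $n\to\infty$ gives $\mu=\tilde\mu$. Then $\beta=\tilde\beta$ follows.
\end{proof}

\section{The Eigenvalue Problem and the Modified Far Field Equation}

We first express \eqref{int} through $S_a$. For a bounded operator $S:X'\to X$, consider the system for $(\phi,\psi)\in X'\times Y$
\begin{equation}\label{sys}
S\phi-\psi=e\ \text{ in }X,\qquad\phi+\Lambda\psi+\lambda\psi=f\ \text{ on }\Sigma,
\end{equation}
where $e\in X$ and $f\in H^{-1/2}(\Sigma)$.

\begin{lemma}\label{corr}
Let $S=S_a$. For $e=0$, the solutions $(\phi,\psi)$ of \eqref{sys} correspond one-to-one to the solutions $w=(h,\psi)$ of \eqref{int}, and $w$ solves \eqref{weak}. For $\lambda=-i$, the system is uniquely solvable for all $(e,f)$, with solution operator bounded by $C$.
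\end{lemma}

\begin{proof}
Suppose \eqref{sys} holds, and let $w$ solve \eqref{weak}. Then $w-Le\in V_0(D)$ has second component $\psi$, and
\begin{equation}\label{aux}
A_a(w,w')+\lambda\int_\Sigma\psi p'=\int_\Sigma(f+\Lambda e)p'\qquad\forall w'\in V_0(D).
\end{equation}
Conversely, suppose $w-Le\in V_0(D)$ has second component $\psi$ and \eqref{aux} holds. The functional $w'\mapsto A_a(w,w')-\int(\Lambda p)p'$ vanishes whenever $p'=0$. It is therefore represented by a unique $\phi\in X'$, with $\|\phi\|\le C\|w\|$, and \eqref{sys} holds. The last assertion follows from Lemma \ref{wp}.
\end{proof}

Let $\Im\lambda\ge0$, a condition that all eigenvalues satisfy. Given $(e,f)\in H^{1/2}(\Gamma)\times H^{-1/2}(\Sigma)$, there is a unique radiating solution $u$ outside $D$ with $u=e$ on $\Gamma$ and $\partial_\nu u+\lambda u=f$ on $\Sigma$ \cite{CC}. The map $\mathcal G_\lambda(e,f)=u_\infty|_{\Sp_2}$ is bounded and injective. Let $F^{(\lambda)}$ be the far field operator of $D$ with the homogeneous version of these boundary conditions. The modified far field operator of \cite{CLMZ} is $\mathcal F=F_a-F^{(\lambda)}$.

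Write $v_g$ for the Herglotz function with kernel $g$, and $\Phi$ for the radiating fundamental solution. Call $\varphi\in L^2(\Sp_2)$ \emph{attainable} if there are $g_n\in L^2(\Sp_1)$ with $\mathcal Fg_n\to\varphi$ and $\sup_n\|v_{g_n}\|_{H^1(D)}<\infty$.

\begin{theorem}\label{lsm}
Let $a\in\cA(M)$ and $\Im\lambda\ge0$.
\begin{enumerate}
\item[(i)] The far field $\Phi_\infty(\cdot,z)$ is not attainable for any $z\in D$.
\item[(ii)] For $f\in L^2(\Sigma)$, the function $\mathcal G_\lambda(0,f)$ is attainable if and only if $\int_\Sigma fh=0$ for every solution $h$ of \eqref{eig}.
\item[(iii)] Let $\varphi_z=\mathcal G_\lambda(0,\Phi(\cdot,z)|_\Sigma)$. If $\lambda$ is not an eigenvalue, $\varphi_z$ is attainable for all $z\in D$. If $\lambda$ is an eigenvalue, the set of $z\in D$ for which $\varphi_z$ is attainable is relatively closed and has measure zero.
\end{enumerate}
\end{theorem}

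\begin{proof}
The difference of the two total fields is radiating. Reading off its boundary data gives
\[
\mathcal F=\mathcal G_\lambda\mathcal M\cH_1,\qquad
\mathcal M\phi=\big(p|_\Gamma,(\phi+\Lambda p+\lambda p)|_\Sigma\big),\quad p=S_a\phi.
\]
We have $\cH_1g=\partial_\nu v_g-\Lambda v_g$, and in $D$ the function $v_g$ is the single layer potential of $\cH_1g$. Hence $\|\cH_1g\|_{H^{-1/2}}$ and $\|v_g\|_{H^1(D)}$ are equivalent. By weak compactness and the density of $\Ran\cH_1$, the attainable functions are exactly those in $\mathcal G_\lambda\mathcal M(H^{-1/2})$.

(i) If $\Phi_\infty(\cdot,z)$ were attainable, the injectivity of $\mathcal G_\lambda$ and \eqref{pinX} would give $1_\Gamma\Phi(\cdot,z)\in\tilde H^{1/2}(\Gamma)$. Elements $p$ of this space satisfy $\int_\Gamma|p|^2/\dist(\cdot,\partial\Gamma)<\infty$. But $\Phi(\cdot,z)$ is continuous and has no zero on $\overline\Gamma$.

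(ii) By Lemma \ref{corr}, the equation $\mathcal M\phi=(0,f)$ has a solution in $X'$ exactly when \eqref{int} is solvable. By the Fredholm alternative for a symmetric form, this is the stated condition. It remains to check that such a $\phi$ lies in $H^{-1/2}$. Testing \eqref{weak} with $Lp'$ gives $\phi=\sigma\partial_\nu h+2q[w]-\Lambda p$, and
\[
\sigma\partial_\nu h=2\cdot1_\Sigma(f-\lambda h)-\partial_\nu h\in H^{-1/2}.
\]

(iii) An eigenfunction $h$ cannot vanish identically on $\Sigma$, since its Cauchy data would then vanish there. By the jump relations, the analytic function $z\mapsto\int_\Sigma\Phi(\cdot,z)h$ is not identically zero on the connected set $\R^m\setminus\overline\Sigma$. Now apply (ii).
\end{proof}

\begin{remark}
The norm of $v_g$ used in \cite[Theorem 5.5]{CLMZ} dominates the $H^1(D)$ norm, so (i) contradicts the first part of that theorem. The field constructed in \cite[Lemma 5.3]{CLMZ} has exterior trace $\Phi(\cdot,z)$ on $\Gamma$ and therefore violates the edge condition. The integral in the proof of (i) diverges only logarithmically, which may explain why the computations in \cite{CLMZ} are not visibly affected.
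\end{remark}

\section{Perturbation and Regularity for the Eigenvalue Problem}

If $\lambda$ is not an eigenvalue, define $R_a(\lambda)$ on $L^2(\Sigma)$ by $R_a(\lambda)f=h|_\Sigma$, where $h$ solves \eqref{int}. The operator $R_a:=R_a(-i)$ is symmetric and bounded into $Y$, hence compact. Moreover,
\[
R_a(\lambda)=R_a\big(I+(\lambda+i)R_a\big)^{-1}.
\]
The eigenvalues of \eqref{eig} are the numbers $-i-1/\rho$, where $\rho\ne0$ is an eigenvalue of $R_a$. We count each with the algebraic multiplicity of $\rho$. We use the same rule to associate a \emph{signature} with any compact operator on $L^2(\Sigma)$.

For an open disc $\cO\subset\mathbb C$, let $\cA(M,\cO)$ be the set of $a\in\cA(M)$ that have no eigenvalue on $\partial\cO$ and satisfy $\|R_a(\lambda)\|\le M$ there. Every screen without an eigenvalue on $\partial\cO$ belongs to this class for large $M$. If $\beta$ is real, then $R_a(\lambda)$ is self-adjoint for real $\lambda$, and the condition says that the eigenvalues are at distance at least $1/M$ from $\partial\cO$.

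\begin{lemma}\label{pert}
Let $a\in\cA(M,\cO)$ and $R=R_a$. Let $\tilde R=R+\cE$ be compact, with $\|\cE\|\le c$, and put $\kappa=\|R\cE R\|+\|\cE\|^2$. Then the signatures of $R$ and $\tilde R$ have the same number $r\le C$ of points $\lambda_j$, $\tilde\lambda_j$ in $\cO$. The coefficients of $\prod_j(z-\lambda_j)$ and $\prod_j(z-\tilde\lambda_j)$ differ by at most $C\kappa$. If $\beta$ is real, the points can be numbered so that $|\lambda_j-\tilde\lambda_j|\le C\kappa$.
\end{lemma}

\begin{proof}
On $\partial\cO$, the operator $\mathcal Q(\lambda)=(I+(\lambda+i)R)^{-1}=I-(\lambda+i)R_a(\lambda)$ is bounded by $C$. Put $P'=\frac1{2\pi i}\oint_{\partial\cO}\mathcal Q(\lambda)\,d\lambda$. Then $P=RP'=P'R$ is the Riesz projection of $R$ associated with the points in $\cO$. Since $P$ is bounded by $C$ into $Y$, its rank $r$ is at most $C$. The analogous projection for $\tilde R$ satisfies $\|\tilde P-P\|\le C\|\cE\|$, so it has the same rank.

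The map $\mathcal J=P|_{\Ran\tilde P}$ is invertible onto $\Ran P$, with $\|\mathcal J^{-1}-I\|\le C\|\cE\|$. On $\Ran P$,
\[
\mathcal J\tilde R\mathcal J^{-1}=R+P'R\cE RP'+P\cE(\mathcal J^{-1}-I)=R+O(\kappa).
\]
On this space $R^{-1}=P'$ is bounded. Hence the operators $-i-R^{-1}$ and $-i-(\mathcal J\tilde R\mathcal J^{-1})^{-1}$, whose eigenvalues are the $\lambda_j$ and the $\tilde\lambda_j$, differ by $O(\kappa)$. This proves the claim about the polynomials. For real $\beta$ the first operator is self-adjoint. The Bauer--Fike theorem, applied along the segment joining the two operators, gives the last claim.
\end{proof}

\subsection{Regularity of the densities}

Write $K_a=T_a-I$. For smooth $D$ we use the Besov spaces $B^s_{2,\infty}=(H^{s-t},H^{s+t})_{1/2,\infty}$ on $\partial D$, where $t>0$ is arbitrary \cite{BL}. For smooth $D$, the maps $\Lambda_\pm$ are pseudodifferential operators of order one.

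\begin{lemma}\label{Kreg}
For $a\in\cA(M)$, the operators $K_a$ and $K_a^*$ map the unit ball of $X'$ into a compact set independent of $a$. If $D$ is smooth, they are bounded by $C$ from $X'$ to $L^2(\partial D)$.
\end{lemma}

\begin{proof}
Test \eqref{weak} with $Lp'$. Since $\av{Lp'}=0$, the coefficients $\mu$ and $\beta$ drop out. Let $E^t:L^2(D)\to H^{-1/2}$ be the transpose of $E$. Using \eqref{pinX}, we find
\begin{equation}\label{phi}
\phi=\sigma\Lambda_-(\sigma p+2\av w)-(1+k^2)\sigma E^th+2q[w]-\Lambda p.
\end{equation}
Therefore
\[
K_a\phi=Jp-\phi=(\Lambda+\Lambda_+)p-2\sigma\Lambda_-\av w+(1+k^2)\sigma E^th-2q[w].
\]
By Lemma \ref{wp}, $\|w\|\le C\|\phi\|$. The operator $\Lambda+\Lambda_+$ is compact, and so are the embeddings $H_0^1(\Gamma)\subset H^{1/2}$, $H^1(D)\subset L^2(D)$ and $L^2(\partial D)\subset X'$. This gives the first claim for $K_a$.

If $D$ is smooth, $H^2$ regularity for the Dirichlet problem shows that $(\Lambda+\Lambda_+)p$ and $E^th$ are bounded in $H^{1/2}$. Also $\Lambda_-$ maps $H^1$ to $L^2$. This gives the second claim for $K_a$. Finally, $K_a^*\phi=\overline{K_a\bar\phi}$ because $S_a$ is symmetric and $J$ is real.
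\end{proof}

The next lemma is a form of Savar\'e's estimate for mixed problems \cite{Sav}. We include a proof.

\begin{lemma}\label{sav}
Let $D$ be smooth and $\epsilon>0$. If $\psi\in Y$, $f\in H^\epsilon$ and $\Lambda_-\psi=f$ on $\Sigma$, then $\|\psi\|_{B^1_{2,\infty}}\le C_\epsilon\|f\|_{H^\epsilon}$.
\end{lemma}

\begin{proof}
We may take $f$ real, and we first assume $f\in H^{1/2}$. The norm $\|\psi\|_\Lambda^2=\int\psi\Lambda_-\psi$ is equivalent to that of $H^{1/2}$. The Lax--Milgram lemma on $Y$ gives $\|\psi\|_{H^{1/2}}\le C\|f\|_{H^{-1/2}}$.

Let $Z$ be a smooth vector field on $\partial D$ whose flow $\Theta_t$ maps $\Gamma$ into itself for $0<t\le1$. Then $\psi_t=\psi\circ\Theta_t\in Y$ and $\|\psi_t-\psi\|_{H^{-1/2}}\le Ct\|\psi\|_{H^{1/2}}$. Since $\Lambda_-Z+Z^t\Lambda_-$ has order one, we also have $\|\psi_t\|_\Lambda^2-\|\psi\|_\Lambda^2\le Ct\|\psi\|_{H^{1/2}}^2$. Hence
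\[
\|\psi_t-\psi\|_\Lambda^2=\|\psi_t\|_\Lambda^2-\|\psi\|_\Lambda^2-2\int f(\psi_t-\psi)\le Ct\|f\|_{H^{1/2}}\|f\|_{H^{-1/2}}.
\]
In a chart that flattens $\partial\Gamma$, we may take $Z$ to be a cutoff times any constant vector pointing into $\Gamma$. Away from $\partial\Gamma$ any constant vector is allowed. So locally the differences of $\psi$ in $m-1$ independent directions are $O(t^{1/2})$ in $H^{1/2}$. This characterizes $B^1_{2,\infty}$, and we obtain
\[
\|\psi\|_{B^1_{2,\infty}}\le C\|f\|_{H^{1/2}}^{1/2}\|f\|_{H^{-1/2}}^{1/2}.
\]
For $f\in H^\epsilon$, apply this to the dyadic pieces $f_j$ of $f$ in the spectral decomposition of the Laplacian on $\partial D$. The resulting bounds $C2^{-j\epsilon}\|f\|_{H^\epsilon}$ are summable.
\end{proof}

\begin{lemma}\label{phireg}
Let $D$ be smooth and $a\in\cA(M)$. Let $(\phi,\psi)$ solve \eqref{sys} with $S=S_a$, $e=0$ and $\lambda=-i$. Then $\|\phi\|_{B^0_{2,\infty}}\le C\|f\|_{H^{1/2}(\Sigma)}$.
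\end{lemma}

\begin{proof}
Assume $\|f\|_{H^{1/2}(\Sigma)}\le1$. Let $w=(h,\psi)$ be the corresponding solution of \eqref{int}, and put $\theta=\av w$. Testing with $(E\theta',0)$, where $\theta'\in H_0^1(\Gamma)$, gives
\[
\Big|\int_\Gamma\mu\nabla_\Gamma\theta\cdot\nabla_\Gamma\theta'\Big|\le C\|\theta'\|_{H^{1/2}}\le C\|\theta'\|_{W^{1,3/2}(\Gamma)}.
\]
By Meyers' theorem \cite{Mey}, there is $s\in(2,3]$, depending only on $\Gamma$ and $M$, such that $-\nabla_\Gamma\cdot\mu\nabla_\Gamma:W_0^{1,s}(\Gamma)\to W^{-1,s}(\Gamma)$ has an inverse bounded by $C$. (For $m=2$ this is elementary.) Hence $\|\nabla_\Gamma\theta\|_{L^s}\le C$.

Let $\theta_j$ be $\theta$ times the indicator function of $\{2^{-j-1}<\dist(\cdot,\partial\Gamma)\le2^{-j}\}$. The inequalities of Poincar\'e and H\"older in a strip along $\partial\Gamma$ give
\[
\|\theta_j\|_{L^2}\le C2^{-j(1+2\epsilon)},\qquad2\epsilon=\tfrac12-\tfrac1s.
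\]
Off the diagonal, the kernel of $\Lambda_-$ is $O(|x-y|^{-m})$ and its gradient is $O(|x-y|^{-m-1})$. The support of $\theta_j$ is at distance at least $c2^{-j}$ from $\Sigma$. Schur's test therefore gives
\[
\|\Lambda_-\theta_j\|_{H^l(\Sigma)}\le C2^{j(1+l)}\|\theta_j\|_{L^2},\qquad l=0,1.
\]
By interpolation $\|\Lambda_-\theta_j\|_{H^\epsilon(\Sigma)}\le C2^{-j\epsilon}$, and summing yields $\|\Lambda_-\theta\|_{H^\epsilon(\Sigma)}\le C$.

By \eqref{sys} and \eqref{phi}, on $\Sigma$ we have
\[
\Lambda_-\psi=f+i\psi-2\Lambda_-\theta+(1+k^2)E^th.
\]
The right-hand side is bounded in $H^\epsilon(\Sigma)$, so Lemma \ref{sav} gives $\|\psi\|_{B^1_{2,\infty}}\le C$. Multiplication by $\sigma$ is bounded on $H^{\pm1/4}$, hence on $B^0_{2,\infty}$. Thus $J\psi=\sigma\Lambda_-\psi+\Lambda_+\psi$ is bounded in $B^0_{2,\infty}$. Since $\phi=J\psi-K_a\phi$, Lemma \ref{Kreg} completes the proof.
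\end{proof}

\section{Computing the Eigenvalues from Noisy Far Field Data}

Suppose we are given an operator $F^\delta$ with $\|F^\delta-F_a\|\le\delta$. Let $\cH_j^\dagger$ be the truncated pseudoinverse of $\cH_j$ that keeps the singular values larger than $\delta^{1/4}$. Then $\Pi_j=\cH_j\cH_j^\dagger$ is an orthogonal projection of finite rank in $X'$. Put $Q_j=I-\Pi_j$.

\begin{definition}\label{alg}
Set
\[
T^\delta=I+(\cH_2^\dagger)^*\big(F^\delta-F_D-\cH_2^*\cH_1\big)\cH_1^\dagger,\qquad S^\delta=J^{-1}T^\delta.
\]
Define $R^\delta f=\psi$, where $(\phi,\psi)$ solves \eqref{sys} with $S=S^\delta$, $e=0$ and $\lambda=-i$. The \emph{computed eigenvalues} are the points of the signature of $R^\delta$. Equivalently, they are the $\lambda$ for which
\[
S^\delta\phi=\psi,\qquad\phi+\Lambda\psi+\lambda\psi=0\ \text{ on }\Sigma
\]
has a nonzero solution in $X'\times Y$.
\end{definition}

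This construction uses only $F^\delta$, $\delta$, $k$ and the geometry. To analyze it we need a sharp estimate for continuation from the far field to $\partial D$.

\begin{lemma}\label{cont}
Let $D$ be smooth, and let $\Sp_0\subset\Sp^{m-1}$ be open and nonempty. If $\|p\|_{H^{1/2}}\le1$ and $\|(u_p)_\infty\|_{L^2(\Sp_0)}\le\delta\le c$, then $\|p\|_{H^{-1/2}}\le C\omega(\delta)$.
\end{lemma}

\begin{proof}
Put $N=1/\omega(\delta)$, so that $N\log N\le\log(1/\delta)$.

\emph{Step 1: compact subsets of the exterior.} This step follows \cite{Isa,Bush}. The far field has a holomorphic extension, bounded by $C$, to a fixed complex neighborhood of the sphere. The two-constants theorem gives $\|(u_p)_\infty\|_{L^2(\Sp^{m-1})}\le C\delta^\vartheta$ for some $\vartheta>0$.

Fix a sphere enclosing $\overline D$, and expand $u_p$ on it in spherical harmonics. By the growth of the Hankel functions, the component of degree $n$ has norm at most $C(Cn)^n\delta^\vartheta$. It also has norm at most $Ce^{-cn}$, because $u_p$ is uniformly analytic near the sphere. Use the first bound for $n\le c'N$, with $c'$ small, and the second otherwise. The $H^{1/2}$ norm of $u_p$ on the sphere is then at most $Ce^{-cN}$. Solving the exterior Dirichlet problem and applying the three-ball inequality \cite{ARRV} along chains of balls, we get
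\begin{equation}\label{small}
|u_p|^2+|\nabla u_p|^2\le Ce^{-cN}
\end{equation}
on each fixed compact subset of $\R^m\setminus\overline D$, with constants depending on that subset.

\emph{Step 2: the boundary layer.} Let $v$ be the real or imaginary part of $u_p$. Let $t=\dist(x,D)$, and let $\partial D_t$ be the level surfaces for $0<t\le t_0$, where $t_0$ is small and fixed. Let $\epsilon=Ce^{-cN}$ be the bound \eqref{small} on $\partial D_{t_0}$. Define
\[
\mathsf H(t)=\int_{\partial D_t}v^2,\qquad\mathsf I(t)=-\int_{\partial D_t}vv_t,\qquad\mathsf E(t)=\int_t^{t_0}\!\!\int_{\partial D_s}|\nabla v|^2\,dS\,ds.
\]
Integration along normals and Green's formula give
\[
\mathsf H\le Ct_0\mathsf E+C\epsilon,\qquad\mathsf I(t)=\mathsf E(t)-k^2\int_t^{t_0}\mathsf H+\mathsf I(t_0).
\]
For small $t_0$ it follows that $\frac12\mathsf E-C\epsilon\le\mathsf I\le\mathsf E+C\epsilon\le C$. Hence there is a constant $C_0$ such that $\mathsf H(t_0)<C_0\epsilon$ and
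\begin{equation}\label{dom}
\mathsf H+\mathsf E+\epsilon\le C\,\mathsf I\qquad\text{wherever }\mathsf H\ge C_0\epsilon.
\end{equation}

We have $\mathsf H'=-2\mathsf I+O(\mathsf H)$ and $\mathsf I'=-\int_{\partial D_t}|\nabla v|^2+k^2\mathsf H$. The divergence of $|\nabla v|^2\nabla t-2v_t\nabla v$ is $O(|\nabla v|^2+v^2)$. Integrating it between $\partial D_t$ and $\partial D_{t_0}$ gives
\[
\int_{\partial D_t}|\nabla v|^2=2\int_{\partial D_t}v_t^2+O(\mathsf E+\epsilon).
\]
Wherever $\mathsf H\ge C_0\epsilon$, \eqref{dom} and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{freq}
\Big(\log\frac{\mathsf I}{\mathsf H}\Big)'\le-\frac2{\mathsf I}\int_{\partial D_t}v_t^2+\frac{2\mathsf I}{\mathsf H}+C\le C.
\end{equation}

Suppose $\mathsf H(s)\ge\sqrt\epsilon$, and let $s_1>s$ be the first point at which $\mathsf H=C_0\epsilon$. By \eqref{freq},
\[
\log\frac1{C_0\sqrt\epsilon}\le\int_s^{s_1}\Big(\frac{2\mathsf I}{\mathsf H}+C\Big)\le C\frac{\mathsf I(s)}{\mathsf H(s)}+C.
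\]
Thus $\mathsf I\ge cN\mathsf H$ wherever $\mathsf H\ge\sqrt\epsilon$. At such points $\mathsf H\le C/N$ and $\mathsf H'\le-cN\mathsf H$. Consequently
\[
\mathsf H(t)\le CN^{-1}e^{-cNt}+\sqrt\epsilon\qquad(0<t\le t_0),
\]
and the $L^2$ norm of $v$ in the layer is at most $C/N$. Finally, $\|v\|_{H^{-1/2}}$ is bounded by $C$ times the $L^2$ norms of $v$ and $\Delta v=-k^2v$ in the layer. This follows from Green's formula against $H^2$ functions with zero trace and prescribed normal derivative.
\end{proof}

\begin{lemma}\label{runge}
If $D$ is smooth and $\delta\le c$, then $\|Q_j\phi\|_{X'}\le C\omega(\delta)^{1/2}\|\phi\|_{B^0_{2,\infty}}$ for $j=1,2$.
\end{lemma}

\begin{proof}
Let $\zeta=Jp$ be a unit vector in $\Ran Q_j$. Then $\|p\|_{H^{1/2}}\le C$ and $\|\cH_j^*\zeta\|\le\delta^{1/4}$. By \eqref{adj}, Lemma \ref{cont} applies to a fixed multiple of $p$ or $\bar p$. It gives $\|p\|_{H^{-1/2}}\le C\omega(\delta)$. Hence $|(\phi,\zeta)|=|\int\phi\bar p|\le C\omega(\delta)\|\phi\|_{H^{1/2}}$. So $Q_j$ has norm at most $C\omega(\delta)$ from $H^{1/2}$ to $X'$. It has norm at most $C$ from $H^{-1/2}$ to $X'$. Real interpolation gives the result.
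\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $k>0$, let $\Sp_1,\Sp_2$ be arbitrary open apertures, and let $\cO$ be an open disc. For every $M$ there is $\delta_0>0$ such that the following holds whenever
\[
0<\delta<\delta_0,\qquad a\in\cA(M,\cO),\qquad\|F^\delta-F_a\|\le\delta.
\]
The operator $R^\delta$ is well defined. Counted with algebraic multiplicity, $\cO$ contains the same number $r$ of eigenvalues $\lambda_j$ of \eqref{eig} and of computed eigenvalues $\lambda_j^\delta$. Moreover:
\begin{enumerate}
\item[(i)] For Lipschitz $D$, the eigenvalues can be numbered so that $\max_j|\lambda_j^\delta-\lambda_j|\to0$ as $\delta\to0$, uniformly in $a$ and $F^\delta$.
\item[(ii)] For smooth $D$, the coefficients of $\prod_j(z-\lambda_j^\delta)$ and $\prod_j(z-\lambda_j)$ differ by at most $C\omega(\delta)$. In particular,
\[
\Big|\sum_{j=1}^r\lambda_j^\delta-\sum_{j=1}^r\lambda_j\Big|\le C\,\frac{\log\log(1/\delta)}{\log(1/\delta)}.
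\]
If $r=1$, or if $\beta$ is real, then $|\lambda_j^\delta-\lambda_j|\le C\omega(\delta)$ for every $j$ after renumbering.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K=K_a$, $R=R_a$ and $\mathcal D=T^\delta-T_a$. By \eqref{fact} and $\|\cH_j^\dagger\|\le\delta^{-1/4}$, we have $T^\delta=I+\Pi_2K\Pi_1+O(\delta^{1/2})$. Therefore
\begin{equation}\label{D}
\mathcal D=-Q_2K-KQ_1+Q_2KQ_1+O(\delta^{1/2}).
\end{equation}
Since $\cH_j$ has dense range, $Q_j\to0$ strongly as $\delta\to0$. By Lemma \ref{Kreg}, $\|Q_2K\|$ and $\|KQ_1\|=\|Q_1K^*\|$ tend to zero uniformly in $a$. So does $\|\mathcal D\|$. By Lemma \ref{corr} and a Neumann series, $R^\delta$ is well defined and compact for small $\delta$, and $\cE=R^\delta-R$ satisfies $\|\cE\|\le C\|\mathcal D\|$. Lemma \ref{pert} gives the count. Together with the continuity of the roots of a polynomial, it gives (i).

Let $D$ be smooth, and write $\omega=\omega(\delta)$. Lemmas \ref{Kreg} and \ref{runge} give
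\begin{equation}\label{half}
\|Q_2K\|+\|KQ_1\|+\|\mathcal D\|+\|\cE\|\le C\omega^{1/2}.
\end{equation}
We show that $R\cE R$ is quadratically small. Let $f,f'$ lie in the unit ball of $H^{1/2}(\Sigma)$. Let $(\phi,\psi)$ and $(\phi',\psi')$ be the corresponding solutions of \eqref{sys} with $S=S_a$, $e=0$, $\lambda=-i$. Let $(\phi^\delta,\psi^\delta)$ be the solution for $f$ with $S=S^\delta$. Then $\|\phi^\delta-\phi\|\le C\|\mathcal D\|$.

The second equation of \eqref{sys} and the symmetry of $\Lambda$ give
\[
\int f'\psi^\delta-\int f\psi'=\int\phi'\psi^\delta-\int\phi^\delta\psi'=\int\phi'(S^\delta-S_a)\phi^\delta.
\]
Since $R$ is symmetric, $\int f\psi'=\int f'\psi$. Thus
\[
\int_\Sigma f'\,\cE f=(\mathcal D\phi^\delta,\overline{\phi'})=(\mathcal D\phi,\overline{\phi'})+O(\omega).
\]
By Lemmas \ref{phireg} and \ref{runge}, $\|Q_1\phi\|+\|Q_2\overline{\phi'}\|\le C\omega^{1/2}$. Using \eqref{D}, \eqref{half} and $Q_j^2=Q_j=Q_j^*$, we obtain
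\[
|(\mathcal D\phi,\overline{\phi'})|\le C\|Q_2K\|\,\|Q_2\overline{\phi'}\|+C\|KQ_1\|\,\|Q_1\phi\|+C\delta^{1/2}\le C\omega.
\]
Hence $|\int f'\cE f|\le C\omega$. The operator $R$ is symmetric and bounded from $L^2(\Sigma)$ to $H^{1/2}(\Sigma)$, so $\|R\cE R\|\le C\omega$. Now (ii) follows from \eqref{half} and Lemma \ref{pert}.
\end{proof}

\section{Optimality of the Rate}

In this section $\Gamma=\{x:|x|<1,\ x_m=0\}$, which we identify with the unit ball of $\R^{m-1}$. The apertures are full, and $D$ is any domain as in Section 2. Define
\[
\begin{array}{llll}
m=2:&\tau=\arccos x_1,&\chi=\sqrt{1-x_1^2},&\mathbf b=x_1^2-1;\\[3pt]
m=3:&\tau=\text{the polar angle},&\chi=1,&\mathbf b=(-x_2,x_1).
\end{array}
\]
In both cases $\mathbf b\cdot\nabla\tau=\chi$. For large integers $N$, put $q_N=\chi\cos N\tau$.

The far field barely distinguishes $q_N$ from $-q_N$, whatever $\mu$ is, because reflection in the plane of the screen separates the two coefficients. In \eqref{eig} they are not separated, and a suitable $\mu$ makes the sign of $q_N$ visible at order $1/N$.

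\begin{lemma}\label{data}
For large $N$ and every admissible $\mu$,
\[
\|F_{(q_N,0,\mu)}-F_{(-q_N,0,\mu)}\|\le N^{-cN}.
\]
\end{lemma}

\begin{proof}
Split the field into its even and odd parts in $x_m$. The even part has $[u]=\av{\partial_\nu u}=0$ and does not depend on $q$. The odd part does not depend on $\mu$, and it satisfies $\partial_{x_m}u=2qu$ on the upper side of $\Gamma$. We may therefore take $\mu=I$. Let $\Delta F$ be the difference to be estimated.

\emph{The case $m=3$.} Rotation by $\pi/N$ about the $x_3$ axis exchanges the two screens, so it conjugates $\Delta F$ to $-\Delta F$. The matrix element of $\Delta F$ between spherical harmonics $Y_n^j$ and $Y_{n'}^{j'}$ therefore vanishes unless $j-j'$ is an odd multiple of $N$. In particular it vanishes if $n,n'<N/2$.

Let $P_N$ be the projection onto degrees at least $N/2$. Lemma \ref{wp} and the large order behavior of Bessel and Hankel functions \cite{CK} give $\|P_NF_a\|+\|F_aP_N\|\le(C/N)^{N/2}$ for both screens. This proves the claim.

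\emph{The case $m=2$.} Use elliptic coordinates $x_1+ix_2=\cosh(\xi+i\tau)$. We identify odd $2\pi$-periodic functions of $\tau$ with their sequences of sine coefficients. For $q=\pm q_N$, the odd part satisfies
\[
\partial_\xi u=\pm Vu\quad\text{at }\xi=0,\qquad V=2\sin^2\tau\cos N\tau.
\]
Let $G$ map $\partial_\xi u|_{\xi=0}$ to $u|_{\xi=0}$ for odd radiating solutions. It is bounded from $H^{-1/2}$ to $H^{1/2}$ on the circle. The odd part of the plane wave vanishes at $\xi=0$, and its $\xi$-derivative there is $z_d=ikd_2\sin\tau\,e^{ikd_1\cos\tau}$. The $n$th coefficient of $z_d$ is at most $C^n/n!$ in modulus.

The traces $y_\pm$ of the odd total fields satisfy $y_\pm=G(\pm Vy_\pm-z_d)$. So $y_1=y_++y_-$ and $y_2=y_+-y_-$ solve
\begin{equation}\label{pair}
y_1-GVy_2=-2Gz_d,\qquad y_2-GVy_1=0.
\end{equation}
The difference of the two fields is a double layer potential, and the kernel of $\Delta F$ is $2\gamma_2\int_0^\pi y_2z_{-\hat x}\,d\tau$.

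On $L^2$, the operators $GP_{>}$ and $P_{>}G$ are $O(N^{-1/2})$, where $P_>$ projects onto frequencies above $N/8$. Since $V$ maps the remaining frequencies into this range, $\|GVG\|=O(N^{-1/2})$. Hence $(GV)^2\to0$, and the system \eqref{pair} has a uniformly bounded inverse on $L^2\times L^2$. We now insert exponential weights, in the manner of Combes and Thomas \cite{CT}.

By separation of variables, $G$ is diagonal in the orthonormal basis $e_n$ of Dirichlet eigenfunctions of $-\partial_\tau^2+\frac{k^2}2\cos2\tau$ on $(0,\pi)$. The $n$th eigenvalue of this operator is within $k^2/2$ of $n^2$. Let $\mathsf U_{jn}$ be the $j$th normalized sine coefficient of $e_n$. The differential equation gives
\[
|j^2-n^2|\,|\mathsf U_{jn}|\le k^2\max_{j'\ge1,\ |j'-j|\le2}|\mathsf U_{j'n}|.
\]
Apply this $\lceil|j-n|/4\rceil$ times. Each index $j'$ at which it is applied is within $|j-n|/2$ of $j$, so $|j'^2-n^2|\ge\max(j,n)/2$. Therefore
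\begin{equation}\label{mathieu}
|\mathsf U_{jn}|\le\big(2k^2/\max(j,n)\big)^{\lceil|j-n|/4\rceil}.
\end{equation}

Define even, $1$-Lipschitz, $2N$-periodic functions
\[
\ell_1(n)=\min\big\{(\dist(n,2N\mathbb Z)-N/4)_+,\,N/2\big\},\qquad\ell_2(n)=\ell_1(n+N).
\]
For $|n|\le N/4$ we have $\ell_1=0$ and $\ell_2=N/2$. Let $\mathsf m_i$ be the multiplier $N^{\ell_i(n)/8}$. The entries of $\mathsf m_i\mathsf U\mathsf m_i^{-1}-\mathsf U$ vanish unless $j\ne n$ and $\max(j,n)>N/4$. By \eqref{mathieu} they are at most $(8k^2N^{-1/2})^{\lceil|j-n|/4\rceil}$. The same holds with $\mathsf U^t$ in place of $\mathsf U$. Since $G=\mathsf U\mathsf G\mathsf U^t$ with $\mathsf G$ diagonal and bounded, Schur's test gives
\[
\|\mathsf m_iG\mathsf m_i^{-1}-G\|=O(N^{-1/2}).
\]
The Fourier modes of $V$ are $\pm N$ and $\pm N\pm2$. Hence $\mathsf m_2V\mathsf m_1^{-1}-V$ has norm $O(N^{1/4})$, and its range lies in the frequencies above $N/4-2$. It follows that
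\[
\mathsf m_2GV\mathsf m_1^{-1}=GV+O(N^{-1/4}),
\]
and likewise with the indices exchanged.

The system satisfied by $(\mathsf m_1y_1,\mathsf m_2y_2)$ is thus a small perturbation of \eqref{pair}. This gives $\|\mathsf m_2y_2\|\le C\|\mathsf m_1z_d\|$. The right-hand side is bounded, because $\mathsf m_1(n)\le(4n)^{n/8}$. Finally,
\[
\|\mathsf m_2^{-1}z_{-\hat x}\|\le CN^{-N/16}+C\sum_{n>N/4}C^n/n!,
\]
and the Cauchy--Schwarz inequality bounds the kernel of $\Delta F$ by $CN^{-cN}$.
\end{proof}

Let $a_0=(0,0,I)$. The operator $R_{a_0}$ is normal, compact and nonzero, so \eqref{eig} has eigenvalues, and they are real. Let $\lambda_0$ be any one of them, with multiplicity $r$. Let $\cO$ be a disc centered at $\lambda_0$ whose closure contains no other eigenvalue. Denote by $\Theta(a)$ the sum of the eigenvalues of the screen $a$ in $\cO$.

\begin{lemma}\label{split}
There are $M$ and smooth tensors $\mu_N$ with the following property. For large $N$ and $|t|\le1$, the screen $a_{N,t}=(tq_N,0,\mu_N)$ lies in $\cA(M,\cO)$ and has $r$ eigenvalues in $\cO$, and
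\[
\Theta(a_{N,1})-\Theta(a_{N,-1})\ge c/N.
\]
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_r$ be real eigenfunctions for $a_0$ and $\lambda_0$, orthonormal in $L^2(\Sigma)$. Put $\eta=\sum_jh_j^2|_\Gamma\in W_0^{1,1}(\Gamma)$, which is independent of the basis. If $h_j$ vanished on $\Gamma$, so would $\partial_\nu h_j$, and then $h_j=0$. Hence $\eta\not\equiv0$ and $\nabla\eta\not\equiv0$. Choose $\mathbf z\in C_c^\infty(\Gamma\setminus\{0\};\R^{m-1})$ with
\[
\int_\Gamma\chi\,\mathbf z\cdot\nabla\eta>0,\qquad|\mathbf z|\,|\nabla\tau|\le\tfrac14.
\]
Set
\[
\Psi_N(x)=x-N^{-1}\mathbf z\cos N\tau,\qquad\mu_N=\det(D\Psi_N)\,D\Psi_N^{-1}D\Psi_N^{-T}.
\]
Then $D\Psi_N=I+\sin(N\tau)\,\mathbf z\nabla\tau^T+O(1/N)$. For large $N$, the map $\Psi_N$ is a diffeomorphism of $\Gamma$ that equals the identity near $\partial\Gamma$, and $|D\Psi_N-I|\le\frac12$. So $\mu_N$ is uniformly bounded and uniformly positive. By a change of variables,
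\begin{equation}\label{cov}
\int_\Gamma\mu_N\nabla(\theta\circ\Psi_N)\cdot\nabla(\zeta\circ\Psi_N)=\int_\Gamma\nabla\theta\cdot\nabla\zeta.
\end{equation}

\emph{Step 1: convergence.} Let $|t_N|\le1$ and $f_N\rightharpoonup f$ in $L^2(\Sigma)$. Let $h_N$ solve \eqref{int} for $a_{N,t_N}$, $f_N$ and $\lambda=-i$. Let $h$ solve it for $a_0$, $f$ and $\lambda=-i$. We claim that
\begin{equation}\label{conv}
h_N\rightharpoonup h\ \text{ in }V_0(D),\qquad\tilde h_N:=h_N|_\Gamma\circ\Psi_N^{-1}\to h\ \text{ in }H_0^1(\Gamma).
\end{equation}
By Lemma \ref{wp}, a subsequence converges weakly to some $h_*$. On $\Gamma$,
\[
-\nabla\cdot\mu_N\nabla h_N=g_N:=-4\partial_\nu h_N-4t_Nq_Nh_N.
\]
Since $q_N\to0$ in the weak$^*$ sense, $g_N\to-4\partial_\nu h_*$ weakly in $H^{-1/2}(\Gamma)$ and strongly in $H^{-1}(\Gamma)$.

For $\zeta$ in the unit ball of $H_0^1(\Gamma)$, the difference $\zeta\circ\Psi_N-\zeta$ is $O(1)$ in $H^1$ and $O(1/N)$ in $L^2$. It is therefore $O(N^{-1/2})$ in $\tilde H^{1/2}(\Gamma)$. By \eqref{cov}, $\int\nabla\tilde h_N\cdot\nabla\zeta=\int g_N\,\zeta\circ\Psi_N$. Hence $-\Delta_\Gamma\tilde h_N\to-4\partial_\nu h_*$ in $H^{-1}(\Gamma)$, and $\tilde h_N$ converges in $H_0^1(\Gamma)$. Its limit is $h_*$, because $\tilde h_N-h_N\to0$ in $L^2(\Gamma)$. Thus $h_*$ satisfies the boundary condition for $a_0$ on $\Gamma$. The other equations pass to the limit directly, so $h_*=h$. This proves \eqref{conv}.

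It follows that $R_{a_{N,t}}\to R_{a_0}$ in norm, uniformly in $t$. By Lemma \ref{pert}, for a suitable $M$ and large $N$, the screen $a_{N,t}$ lies in $\cA(M,\cO)$ and has $r$ eigenvalues in $\cO$. These eigenvalues tend to $\lambda_0$.

\emph{Step 2: the derivative in $t$.} The problems are self-adjoint and depend analytically on $t$. By Rellich's theorem \cite{Kato}, the eigenvalues in $\cO$ and real orthonormal eigenfunctions $h_{N,j}$ can be chosen locally analytic in $t$. Differentiating \eqref{int} gives
\[
\partial_t\Theta(a_{N,t})=-\int_\Gamma q_N\eta_N,\qquad\eta_N=\sum_jh_{N,j}^2.
\]
Since $Nq_N=\dv(\mathbf b\sin N\tau)-\sin(N\tau)\dv\mathbf b$, integration by parts yields
\begin{equation}\label{der}
N\partial_t\Theta(a_{N,t})=\int_\Gamma\sin(N\tau)\,\big(\mathbf b\cdot\nabla\eta_N+\eta_N\dv\mathbf b\big).
\end{equation}
Take any sequence $t=t_N$. The function $h_{N,j}$ solves \eqref{int} with $\lambda=-i$ and right-hand side $-(\lambda_{N,j}+i)h_{N,j}$. By \eqref{conv}, along subsequences these functions converge to an orthonormal basis of the eigenspace of $\lambda_0$. Hence $\eta_N\circ\Psi_N^{-1}\to\eta$ in $W^{1,1}(\Gamma)$. By the chain rule, in $L^1(\Gamma)$,
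\[
\eta_N=\eta+o(1),\qquad\nabla\eta_N=\nabla\eta+\sin(N\tau)(\mathbf z\cdot\nabla\eta)\nabla\tau+o(1).
\]
Now $\sin N\tau\to0$ and $\sin^2N\tau\to\frac12$ in the weak$^*$ sense. So \eqref{der} tends to $\frac12\int\chi\,\mathbf z\cdot\nabla\eta>0$. As the sequence $t_N$ was arbitrary, the convergence is uniform in $t$. Integration over $[-1,1]$ completes the proof.
\end{proof}

\begin{theorem}\label{lower}
Let $\Gamma$ be the unit segment or the unit disc, let $k>0$, and let $\lambda_0$, $r$ and $\cO$ be as above. There is $M$ such that for every small $\delta$ there are screens $a^\pm\in\cA(M,\cO)$ with $|\alpha^\pm|\equiv1$ and $\beta^\pm=0$, each having $r$ eigenvalues in $\cO$, for which
\[
\|F_{a^+}-F_{a^-}\|\le\delta,\qquad|\Theta(a^+)-\Theta(a^-)|\ge c\,\frac{\log\log(1/\delta)}{\log(1/\delta)}.
\]
\end{theorem}

\begin{proof}
Take $N=\lceil C/\omega(\delta)\rceil$, with $C$ so large that the bound in Lemma \ref{data} is at most $\delta/2$. By Lemmas \ref{data} and \ref{split}, the screens $a_{N,\pm1}$ have all the required properties except $|\alpha|\equiv1$.

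Since $|q_N|\le1$, each of $\pm q_N$ is a weak$^*$ limit of functions with values in $\{-1,1\}$. The map $w\mapsto[w]\in L^2(\Gamma)$ is compact, so weak$^*$ convergence of $q$ implies norm convergence of the forms $A_a$. By Lemma \ref{wp} it also implies norm convergence of $F_a$ and $R_a$. Replace $\pm q_N$ by sufficiently good approximants, apply Lemma \ref{pert}, and adjust $M$ and $c$.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{lower}, let $D$ be smooth, let $M$ be large enough, and let the apertures be arbitrary. For small $\delta$,
\[
c\,\omega(\delta)\le\inf_{\widehat\Theta}\ \sup\Big\{|\widehat\Theta(F^\delta)-\Theta(a)|:\ a\in\cA(M,\cO),\ \|F^\delta-F_a\|\le\delta\Big\}\le C\,\omega(\delta),
\]
where the infimum is over all maps $\widehat\Theta$ from data to $\mathbb C$. Definition \ref{alg} attains this rate.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{main}. For the lower bound, $F^\delta=F_{a^+}$ is admissible data for both $a^+$ and $a^-$. Any $\widehat\Theta$ must therefore make an error of at least $|\Theta(a^+)-\Theta(a^-)|/2$ for one of them.
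\end{proof}

\section{Conclusion}

The signature of a screen with second order jump conditions can be computed, with multiplicities, from noisy limited aperture data at any fixed frequency. For bounded coefficients and a smooth auxiliary domain the error is $O(\omega(\delta))$, and this modulus cannot be improved in general in either dimension.

Two questions remain open. When $D$ has corners we have proved convergence but no rate. Our lower bound uses the reflection symmetry of a flat screen, so it does not exclude a better rate for a particular curved screen. We have not tested the method numerically.

\end{document}
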